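\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\lamb}{\boldsymbol{\lambda}}
\newcommand{\Lamb}{\boldsymbol{\Lambda}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Stability of Randomized Scheduling for Queueing Networks\\ without Mixing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
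\maketitle

\begin{abstract}
Shah and Shin proved that a randomized, queue-based scheduling algorithm is throughput optimal in two models, a wireless network and a buffered circuit switched network. Their proof shows that the schedule mixes before the weights driving it have time to change. We give a short, self-contained proof that treats both models at once and uses no mixing estimate. It rests on the fact that a path enters and leaves a set of schedules equally often, up to one. This forces the schedule to have nearly maximum weight on average, however rapidly the weights fluctuate within a moderate range. The argument does not need the lower bound on the weights in terms of the longest queue. It therefore also proves the conjecture of Shah and Shin that the algorithm remains throughput optimal when each node uses only its own queue-size.
\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 60K25; secondary 60J27, 68M20.\\
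\emph{Keywords.} Wireless medium access, buffered circuit switched network, scheduling, stability, occupation measure.}

\section{Introduction}

When the queues of a communication network compete for shared resources, only certain combinations of them can be served together. A scheduling algorithm chooses among these combinations. Ideally it does so from local information, at little computational cost, and keeps the queues stable whenever the load permits. We study this problem in two models. In a wireless network, neighboring nodes may not transmit at the same time. In a buffered circuit switched network, a flow waits until it can reserve capacity along its whole route, and it cannot be interrupted afterwards.

The benchmark is the maximum weight policy of Tassiulas and Ephremides \cite{TE92}. It is throughput optimal, but it solves a global combinatorial problem at every step and needs preemption. Building on their work with Rajagopalan \cite{RSS09}, Shah and Shin \cite{SS12} avoided both difficulties. They let the schedule follow the Glauber dynamics, or a loss network, in which queue $i$ has weight
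\begin{equation}\label{eq:ssweight}
W_i=\max\Bigl\{f(Q_i),\sqrt{f(Q_{\max})}\Bigr\},\qquad f(y)=\log\log(y+e).
\end{equation}
Here $Q_i$ is the size of queue $i$ and $Q_{\max}=\max_i Q_i$. Their main result is that both networks are then positive Harris recurrent at every strictly admissible load.

The proof in \cite{SS12} is by separation of time scales. Cheeger's inequality bounds the mixing time of the schedule under frozen weights. A perturbation argument shows that the true weights move too little during that time to matter. The Gibbs variational principle then shows that the limiting distribution favors heavy schedules. The second step is the laborious one. It is also the reason for the term $\sqrt{f(Q_{\max})}$, since $f(Q_i)$ does not vary slowly when queue $i$ is short. Shah and Shin conjectured that this term can be dropped \cite[Section 6]{SS12}.

The later stability proofs known to us keep this plan. Ghaderi and Srikant \cite{GS10} allow $f$ to be nearly logarithmic in a slotted wireless model, again with a floor depending on $Q_{\max}$. Shah, Shin and Tetali \cite{SST11} design a different algorithm, in which nodes learn a floor by listening to their neighbors. Suk and Shin \cite{SS14} obtain a simpler analysis by changing the algorithm so that the weights are integers and are rarely updated; they still need a floor and a bound on the convergence time. Ghaderi, Borst and Whiting \cite{GBW13} give an informal fluid argument suggesting that $Q_{\max}$ is unnecessary. Averaging results based on Poisson equations \cite{CBMSW,C20} cover polynomial rates, either on complete interference graphs or until a queue empties on the fluid scale.

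\subsection{Contributions}

We prove the theorems of \cite{SS12} without comparing the distribution of the schedule to a stationary one. Stability only requires that the \emph{time average} of the weight of the schedule be within a factor $1-o(1)$ of the maximum weight $H^*$. Weights enter the rates as exponents, so we can afford to misjudge the time spent in each schedule by a factor $e^{o(H^*)}$. At this accuracy it is enough to balance the numbers of jumps across cuts. Lemma~\ref{lem:cut}, whose proof takes a few lines, does this. It replaces all three steps above.

The lemma asks nothing about the speed at which the rates vary, so short queues need no special treatment. The same proof therefore covers the weights \eqref{eq:ssweight}, the other functions $f$ proposed in \cite{SS12}, and the purely local weights $W_i=f(Q_i)$. We are not aware of an earlier proof in the last case.

Several ingredients are borrowed. The Lyapunov function, the state-dependent time horizon, and the device of emptying the network during a period without arrivals are taken from \cite{SS12}. Balance across cuts is classical for stationary chains \cite{Kelly79}. Connors and Kumar \cite{CK88} applied it to time-inhomogeneous chains, and showed that in simulated annealing the recurrence order of a state plus its cost is constant on connected sets of recurrent states. This is the closest precedent we know for Lemma~\ref{lem:cut}, which can be read as a finite-horizon version with random, adapted rates. It is also known that stationary distributions are robust to multiplicative changes of the rates \cite{OC93}. A comparison of that kind, derived from the Markov chain tree theorem, is used in \cite{SST11} together with a mixing analysis.

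\subsection{Organization}

Section~\ref{sec:setup} defines the two models, and Section~\ref{sec:main} states the algorithms and theorems. Section~\ref{sec:prelim} contains the cut lemma and a standard recurrence criterion, both with proofs. Section~\ref{sec:proof} proves the theorems, and Section~\ref{sec:discuss} comments on their scope.

\section{Setup}\label{sec:setup}

The models are those of \cite{SS12}. Each has $n$ queues, with sizes $\bQ(t)=[Q_i(t)]$, and a schedule $\bx(t)=[x_i(t)]$ in a finite set $\Omega\subset\Zp^n$. Time is continuous, paths are right-continuous, and the interval between two consecutive integers is called a slot. Arrivals to different queues are independent, with rates $\lamb=[\lambda_i]$.

\subsection{Wireless Network}

The queues are the vertices of an interference graph, and $\Omega\subset\{0,1\}^n$ consists of the indicator vectors of its independent sets. At the end of each slot, queue $i$ receives one unit of work with probability $\lambda_i$, independently of the past. Its content $Q_i(t)\in\Rp$ drains at unit rate while $x_i(t)=1$ and $Q_i(t)>0$.

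\subsection{Buffered Circuit Switched Network}

Each link $\ell$ has a positive integer capacity $C_\ell$, and queue $i$ feeds a route $R_i$, which is a nonempty set of links. Flows join queue $i$ according to a Poisson process of rate $\lambda_i$, and $Q_i(t)\in\Zp$ counts those waiting. An admitted flow occupies one unit on every link of its route for an independent exponential time of mean $1$. With $x_i(t)$ the number of active flows on $R_i$,
\[
\Omega=\Bigl\{\bx\in\Zp^n:\ \sum_{i:\,\ell\in R_i}x_i\le C_\ell\ \text{ for every link }\ell\Bigr\}.
\]

\subsection{Schedules \& Performance Metric}

Write $N=|\Omega|$ and $C=\max\{x_i:\bx\in\Omega,\ 1\le i\le n\}$. In both models $\Omega$ contains the unit vectors $\be_i$ and is closed under decreasing a positive coordinate by one. Call two schedules \emph{adjacent} if they differ by some $\be_i$. This makes $\Omega$ a connected graph.

Let $\Lamb^o$ be the set of $\lamb\in\Rp^n$ that lie strictly below, in every coordinate, some point of the convex hull of $\Omega$. For $\lamb\in\Lamb^o$ there is an $\varepsilon>0$ such that
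\begin{equation}\label{eq:slack}
\bw\cdot\lamb\le(1-\varepsilon)\max_{\bx\in\Omega}\bw\cdot\bx\qquad\text{for all }\bw\in\Rp^n .
\end{equation}

\begin{definition}
An algorithm is \emph{throughput optimal} if the Markov chain $X(\tau)=(\bQ(\tau),\bx(\tau))$, $\tau\in\Zp$, is positive Harris recurrent for every $\lamb\in\Lamb^o$.
\end{definition}

\section{Main Result: Throughput Optimality}\label{sec:main}

Let $f:\Rp\to\Rp$ be nondecreasing and unbounded, with $f(0)=0$, and assume that
\begin{equation}\label{eq:growth}
\omega(r):=\sup_{y\ge0}\,\bigl[f(y+r)-f(y)\bigr]=o(\log r)\qquad\text{as }r\to\infty .
\end{equation}
If $f$ is concave then $\omega=f$, so $f(y)=\log\log(y+e)$ qualifies. Both algorithms use weights $\bW(t)=\Phi(\bQ(\lfloor t\rfloor))$, where $\Phi$ is any measurable map with
\begin{equation}\label{eq:weight}
f(q_i)\ \le\ \Phi_i(\bq)\ \le\ f(q_i)+\sqrt{f(q_{\max})}\qquad\text{for all }\bq\text{ and }i.
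\end{equation}

\subsection{Algorithm for Wireless Network}

Every node has its own Poisson clock of rate $1$. When the clock of node $i$ rings and some neighbor is active, $x_i$ stays $0$. When it rings and no neighbor is active, the node sets $x_i=1$ with probability $e^{W_i(t)}/(1+e^{W_i(t)})$, and $x_i=0$ otherwise. A node may be active while its queue is empty.

\begin{theorem}\label{thm:wireless}
Under \eqref{eq:growth} and \eqref{eq:weight}, the wireless network is positive Harris recurrent for every $\lamb\in\Lamb^o$.
\end{theorem}

\subsection{Algorithm for Buffered Circuit Switched Network}

Queue $i$ issues requests at rate $e^{W_i(t)}$. A request is accepted if $\bx(t)+\be_i\in\Omega$. In that case one flow leaves queue $i$ and becomes active; if the queue is empty, a dummy flow becomes active instead. A rejected request has no effect.

\begin{theorem}\label{thm:circuit}
Under \eqref{eq:growth} and \eqref{eq:weight}, the buffered circuit switched network is positive Harris recurrent for every $\lamb\in\Lamb^o$.
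\end{theorem}

With the weights \eqref{eq:ssweight}, these are Theorems 1 and 2 of \cite{SS12}. With $\Phi_i(\bq)=f(q_i)$, they give the conjecture stated there.

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Occupation Times \& Balance across Cuts}

Consider an adapted process $\bx(t)$ that jumps along the edges of a finite graph. We say that it has (random) rates $r_t(\bx,\by)$ if, for each bounded stopping time $\zeta$ and all adjacent $\bx,\by$,
\begin{equation}\label{eq:rates}
\E\bigl[\text{number of jumps from $\bx$ to $\by$ in }(0,\zeta]\bigr]
=\E\int_0^\zeta r_t(\bx,\by)\ind{\bx(t)=\bx}\,dt .
\end{equation}
The process need not be Markov. The hypothesis of the next lemma says that detailed balance with respect to $e^{H}$ holds up to a factor.

\begin{lemma}\label{lem:cut}
Let $\bx(t)$ have rates $r_t$ on a connected graph $\Omega$ with $N$ vertices. Let $H:\Omega\to\Rp$ have maximum $H^*$, let $T\ge e^{H^*}$ and $K\ge1$, and let $\zeta\le T$ be a stopping time. Suppose there are constants $c(\bx,\by)=c(\by,\bx)\ge1$ such that
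\begin{equation}\label{eq:approx}
\frac1K\ \le\ \frac{e^{H(\bx)}\,r_t(\bx,\by)}{c(\bx,\by)}\ \le\ K
\qquad\text{for all adjacent $\bx,\by$ and all $t<\zeta$.}
\end{equation}
Then
\[
\E\int_0^\zeta\bigl(H^*-H(\bx(t))\bigr)\,dt\ \le\ NT\bigl(1+\log(2K^2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $m(\bx)=\E\int_0^\zeta\ind{\bx(t)=\bx}\,dt$ and $u(\bx)=e^{-H(\bx)}m(\bx)$. By \eqref{eq:approx}, the expected number of jumps in \eqref{eq:rates} lies between $c(\bx,\by)u(\bx)/K$ and $Kc(\bx,\by)u(\bx)$.

List the values of $u$ in order, $u_1\le\dots\le u_N$. Fix $k<N$, and let $U$ be the set of vertices in positions $k+1,\dots,N$. Along any path, the exits from $U$ outnumber the entries into $U$ by at most one. Taking expectations gives
\[
\Bigl(\frac{u_{k+1}}K-Ku_k\Bigr)\sum_{\substack{\bx\in U,\ \by\notin U\\ \text{adjacent}}}c(\bx,\by)\ \le\ 1 .
\]
The graph is connected, so the sum is at least $1$. Hence $u_{k+1}\le K^2u_k+K$, and therefore $1+u_{k+1}\le2K^2(1+u_k)$.

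Evaluating $u$ at a maximizer of $H$ shows that $u_1\le Te^{-H^*}$. Since also $1\le Te^{-H^*}$, iteration gives $u_N\le(2K^2)^N\,Te^{-H^*}$. Thus, whenever $m(\bx)>0$,
\[
H^*-H(\bx)\ \le\ N\log(2K^2)+\log\frac{T}{m(\bx)} .
\]
Multiply by $m(\bx)$ and sum over $\bx$, using $\sum_\bx m(\bx)\le T$ and $m\log(T/m)\le T$.
\end{proof}

\subsection{Criterion for Positive Harris Recurrence}

A Markov chain is \emph{Harris recurrent} if there is a nonzero $\sigma$-finite measure such that every set of positive measure is hit almost surely from every initial state. It is \emph{positive} Harris recurrent if, in addition, it has a finite invariant measure.

Let $\bzero$ be a state and $R=\inf\{\tau\ge1:X(\tau)=\bzero\}$. If $\E_\xi R<\infty$ for every initial state $\xi$, then the chain is positive Harris recurrent. Indeed, the point mass at $\bzero$ serves in the definition, and $\E_{\bzero}\sum_{\tau<R}\ind{X(\tau)\in\,\cdot\,}$ is a finite invariant measure \cite[Section 10.2]{MT}.

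The following is a form of the usual state-dependent drift criterion (cf.\ \cite{FK04}).

\begin{lemma}\label{lem:foster}
Let $B$ be a measurable set containing $\bzero$. Let $L\ge0$ be a measurable function, $T$ a measurable function with positive integer values, and $T_0$ a positive integer. Suppose that
\begin{itemize}
\item[(a)] $\E_\xi L(X(T(\xi)))\le L(\xi)-T(\xi)$ for all $\xi\notin B$;
\item[(b)] $\gamma:=\inf_{\xi\in B}\Pr_\xi(X(T_0)=\bzero)>0$ and $b_0:=\sup_{\xi\in B}\E_\xi L(X(T_0))<\infty$.
\end{itemize}
Then the chain is positive Harris recurrent.
\end{lemma}

\begin{proof}
Redefine $T=T_0$ on $B$, and put $V(\xi)=L(\xi)+b\ind{\xi\ne\bzero}$ with $b=(b_0+T_0)/\gamma$. For $\xi\in B$,
\[
\E_\xi V(X(T_0))\le b_0+(1-\gamma)b=b-T_0 .
\]
Together with (a), this gives $\E_\xi V(X(T(\xi)))\le V(\xi)-T(\xi)$ for all $\xi\ne\bzero$. Let $\tau_0=0$, $\tau_{k+1}=\tau_k+T(X(\tau_k))$ and $\nu=\inf\{k\ge0:X(\tau_k)=\bzero\}$. Then $V(X(\tau_{k\wedge\nu}))+\tau_{k\wedge\nu}$ is a supermartingale, so $\E_\xi\tau_{k\wedge\nu}\le V(\xi)$. Letting $k\to\infty$ gives $\E_\xi R\le V(\xi)$ for $\xi\ne\bzero$. Finally, $\E_\bzero R\le T_0+\E_\bzero V(X(T_0))\le b$.
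\end{proof}

\section{Proofs of Theorems \ref{thm:wireless} \& \ref{thm:circuit}}\label{sec:proof}

Fix $\lamb\in\Lamb^o$. Throughout, the process starts from an arbitrary state with $\bQ(0)=\bq$. Constants in $O(\cdot)$ depend only on the network, $\lamb$ and $f$. The notation $o(\cdot)$ refers to $q_{\max}\to\infty$ and is uniform over initial states.

\subsection{Network Markov Process}

The weights are constant on each slot, and during a slot the schedule is a finite Markov chain. Its rates, in the sense of \eqref{eq:rates}, between schedules $\bx$ and $\by=\bx+\be_i$ are
\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{wireless:} & r_t(\bx,\by)=\dfrac{e^{W_i(t)}}{1+e^{W_i(t)}},\qquad & r_t(\by,\bx)=\dfrac1{1+e^{W_i(t)}};\\[3ex]
\text{circuit switched:}\quad & r_t(\bx,\by)=e^{W_i(t)}, & r_t(\by,\bx)=y_i .
\end{array}
\end{equation}

Let $A_i(t)$ count the arrivals to queue $i$ in $(0,t]$, and let $S_i(t)$ be the service offered to it. In the wireless network $S_i(t)=\int_0^tx_i(s)\,ds$. In the circuit switched network $S_i(t)$ is the number of accepted requests, dummy flows included. In both cases
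\[
Q_i(t)=q_i+A_i(t)-S_i(t)+Y_i(t),
\]
where the unused service $Y_i(t)\in[0,S_i(t)]$ grows only when queue $i$ is empty. With $M(t)=\sum_i(A_i(t)+S_i(t))$, it follows that
\begin{equation}\label{eq:move}
|Q_i(s)-q_i|\le M(t)\qquad\text{for }s\le t .
\end{equation}
Moreover, for every integer $T\ge1$,
\begin{equation}\label{eq:moments}
\E A_i(T)=\lambda_iT,\qquad \E S_i(T)\ge\E\int_0^Tx_i(t)\,dt-C,\qquad \E M(T)^2=O(T^2).
\end{equation}
This is immediate for the wireless network, where $M(T)\le2nT$. For the circuit switched network, $S_i(T)=D_i(T)+x_i(T)-x_i(0)$, where $D_i$ counts completed flows on route $i$. These occur at rate $x_i(t)\le C$. So $D_i(T)$ has mean $\E\int_0^Tx_i(t)\,dt$ and is stochastically dominated by a Poisson variable of mean $CT$, which gives \eqref{eq:moments}.

\subsection{Proof Plan}

We verify Lemma~\ref{lem:foster} with the Lyapunov function
\[
L(\bq,\bx)=\sum_iF(q_i),\qquad F(y)=\int_0^yf(s)\,ds .
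\]
The time horizon is determined by the initial queue-sizes through
\[
w_i=f(q_i),\qquad H(\bx)=\bw\cdot\bx,\qquad H^*=\max_{\bx\in\Omega}H(\bx),\qquad T=\lceil e^{H^*}\rceil .
\]
Since each $\be_i$ is a schedule, $H^*\ge f(q_{\max})\to\infty$. Hence \eqref{eq:growth} yields
\begin{equation}\label{eq:small}
\omega(T)\le\omega(T^2)=o(H^*).
\end{equation}
Step One shows that the schedule has nearly maximum weight on average over $[0,T]$. Step Two deduces condition (a) of Lemma~\ref{lem:foster}, and Step Three checks condition (b).

\subsection{Formal Proof}

\subsubsection{Step One}

\begin{lemma}\label{lem:weight}
$\displaystyle\E\int_0^TH(\bx(t))\,dt\ge(1-o(1))\,TH^*$.
\end{lemma}

\begin{proof}
Let $\zeta=T\wedge\inf\{t:M(t)\ge T^2\}$. By \eqref{eq:moments} and Markov's inequality, $\Pr(\zeta<T)=O(T^{-2})$. For $t<\zeta$, \eqref{eq:move}, \eqref{eq:weight} and \eqref{eq:small} give
\[
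|W_i(t)-w_i|\ \le\ \delta:=\omega(T^2)+\sqrt{H^*+\omega(T^2)}\ =\ o(H^*).
\]

We check \eqref{eq:approx} for a pair $\bx$ and $\by=\bx+\be_i$, using \eqref{eq:table} and $H(\by)=H(\bx)+w_i$. In the wireless network take $c(\bx,\by)=e^{H(\bx)}$. The ratios in \eqref{eq:approx} for the upward and downward jumps are then
\[
\frac1{1+e^{-W_i(t)}}\qquad\text{and}\qquad\frac{e^{w_i-W_i(t)}}{1+e^{-W_i(t)}} .
\]
In the circuit switched network take $c(\bx,\by)=e^{H(\by)}$. The ratios are then $e^{W_i(t)-w_i}$ and $y_i$. Since $W_i(t)\ge0$ and $1\le y_i\le C$, all four lie in $[1/K,K]$ for $K=2Ce^{\delta}$.

Apply Lemma~\ref{lem:cut} on $[0,\zeta]$, and bound the integrand by $H^*$ on $(\zeta,T]$:
\[
\E\int_0^T\bigl(H^*-H(\bx(t))\bigr)\,dt\ \le\ NT\bigl(1+\log(8C^2)+2\delta\bigr)+TH^*\Pr(\zeta<T)\ =\ o(TH^*).\qedhere
\]
\end{proof}

\subsubsection{Step Two}

\begin{lemma}\label{lem:drift}
There is a positive integer $\kappa$ such that $\E L(X(T))\le L(X(0))-T$ whenever $q_{\max}>\kappa$.
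\end{lemma}

\begin{proof}
Write $M=M(T)$. By \eqref{eq:move}, $f$ differs from $w_i$ by at most $\omega(M)$ between $q_i$ and $Q_i(T)$. Hence
\[
F(Q_i(T))-F(q_i)\ \le\ w_i\bigl(A_i(T)-S_i(T)+Y_i(T)\bigr)+M\omega(M).
\]
If $Y_i(T)>0$, then queue $i$ was empty at some time in $[0,T]$, so $q_i\le M$ and $w_i\le\omega(M)$. Thus $w_iY_i(T)\le M\omega(M)$ in all cases. Summing over $i$,
\begin{equation}\label{eq:path}
L(X(T))-L(X(0))\ \le\ \bw\cdot\bA(T)-\bw\cdot\bS(T)+2nM\omega(M).
\end{equation}

The function $\omega$ is nondecreasing and subadditive, so $\omega(M)\le(1+M/T)\,\omega(T)$. By \eqref{eq:moments},
\begin{equation}\label{eq:error}
\E[M\omega(M)]=O(T\omega(T)),
\end{equation}
which is $o(TH^*)$ by \eqref{eq:small}. Also, \eqref{eq:slack}, \eqref{eq:moments} and Lemma~\ref{lem:weight} give
\[
\E[\bw\cdot\bA(T)]\le(1-\varepsilon)TH^*,\qquad
\E[\bw\cdot\bS(T)]\ge(1-o(1))TH^*-nCH^* .
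\]
So the expectation of \eqref{eq:path} is at most $-(\varepsilon-o(1))TH^*$. This is less than $-T$ for large $q_{\max}$.
\end{proof}

\subsubsection{Step Three}

Let $B=\{(\bq,\bx):q_{\max}\le\kappa\}$ and $T_0=3n\kappa+1$. Let $\bzero$ be the state with empty queues and empty schedule.

\begin{lemma}\label{lem:empty}
$\inf_{\xi\in B}\Pr_\xi(X(T_0)=\bzero)>0$ and $\sup_{\xi\in B}\E_\xi L(X(T_0))<\infty$.
\end{lemma}

\begin{proof}
The estimates \eqref{eq:path} and \eqref{eq:error} hold for any integer horizon. Applied with $T_0$, they give the second claim, because $L$ and $\bw$ are bounded on $B$.

For the first claim, condition on the event that nothing arrives in $(0,T_0]$. It has a fixed positive probability (in the wireless network, $\lamb\in\Lamb^o$ forces $\lambda_i<1$). The queues then stay at most $\kappa$, so by \eqref{eq:weight} the rates \eqref{eq:table} stay in a fixed compact subset of $(0,\infty)$. As $\Omega$ is finite and connected, there is a $p>0$ with the following property. Given the history up to the start of a slot, the schedule ends the slot at any prescribed element of $\Omega$ with probability at least $p$, and it makes no jump during the slot with probability at least $p$.

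Consider three consecutive slots in which the schedule ends the first at $\bzero$, ends the second at $\be_i$, and does not jump in the third. In either model this offers queue $i$ at least one unit of service. Prescribe $\kappa$ such triples for each $i$, followed by one slot that ends at the empty schedule. This has conditional probability at least $p^{T_0}$ and results in $X(T_0)=\bzero$.
\end{proof}

Lemmas~\ref{lem:drift} and~\ref{lem:empty} are conditions (a) and (b) of Lemma~\ref{lem:foster}. This proves Theorems~\ref{thm:wireless} and~\ref{thm:circuit}.\qed

\section{Discussion}\label{sec:discuss}

For $f(y)=\log\log(y+e)$, the proof amounts to a comparison of two scales. The maximum weight is of order $\log\log Q_{\max}$, so the horizon $T$ is polylogarithmic in $Q_{\max}$. Over this horizon even a nearly empty queue typically changes $f(Q_i)$ by no more than order $\log\log\log Q_{\max}$. Such a change is too large for the total variation argument of \cite{SS12}, but it costs only a vanishing fraction of the weight in Lemma~\ref{lem:cut}. This is why the nodes need neither $Q_{\max}$ nor a distributed estimate of it.

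Shah and Shin remark that their method extends to strictly increasing, unbounded, differentiable $f$ with $f(0)=0$ and
\[
\lim_{y\to\infty}e^{f(y)}f'\bigl(f^{-1}(\theta f(y))\bigr)=0\qquad\text{for all }\theta\in(0,1).
\]
These functions satisfy \eqref{eq:growth}. After the substitution $z=f^{-1}(\theta f(y))$, the condition says that $g=e^{f/\theta}$ has $g'(z)\to0$. Hence $g(z+r)-g(z)\le a_\theta+r$ for all $z,r\ge0$ and some constant $a_\theta$. Since $g\ge1$, it follows that $\omega(r)\le\theta\log(1+a_\theta+r)$, and $\theta$ is arbitrary. Condition \eqref{eq:growth} also holds for every concave $f$ with $f(0)=0$ and $f(y)=o(\log y)$, which includes the weight functions of \cite{GS10}.

The argument has two limitations. It does not reach $f(y)=\log(1+y)$, for which \eqref{eq:small} fails. And since $N$ may be exponential in $n$, it gives no useful bound on delay in large networks.

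\begin{thebibliography}{99}

\bibitem{C20} E.~Castiel. Fluid limits for queue-based CSMA with polynomial rates, homogenization and reflection. arXiv:2011.06397, 2020.

\bibitem{CBMSW} E.~Castiel, S.~Borst, L.~Miclo, F.~Simatos and P.~Whiting. Induced idleness leads to deterministic heavy traffic limits for queue-based random-access algorithms. arXiv:1904.03980, 2019.

\bibitem{CK88} D.~P.~Connors and P.~R.~Kumar. Balance of recurrence order in time-inhomogeneous Markov chains with application to simulated annealing. \emph{Probab. Engrg. Inform. Sci.} 2, 1988.

\bibitem{FK04} S.~Foss and T.~Konstantopoulos. An overview of some stochastic stability methods. \emph{J. Oper. Res. Soc. Japan} 47:275--303, 2004.

\bibitem{GBW13} J.~Ghaderi, S.~Borst and P.~Whiting. Queue-based random-access algorithms: fluid limits and stability issues. arXiv:1302.5945, 2013.

\bibitem{GS10} J.~Ghaderi and R.~Srikant. On the design of efficient CSMA algorithms for wireless networks. arXiv:1003.1364, 2010.

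\bibitem{Kelly79} F.~P.~Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{OC93} C.~A.~O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. \emph{Numer. Math.} 65:109--120, 1993.

\bibitem{RSS09} S.~Rajagopalan, D.~Shah and J.~Shin. Network adiabatic theorem: an efficient randomized protocol for contention resolution. In \emph{Proc. ACM SIGMETRICS}, 2009.

\bibitem{SS12} D.~Shah and J.~Shin. Randomized scheduling algorithm for queueing networks. \emph{Ann. Appl. Probab.} 22:128--171, 2012. Numbering follows arXiv:0908.3670.

\bibitem{SST11} D.~Shah, J.~Shin and P.~Tetali. Efficient distributed medium access. arXiv:1104.2380, 2011.

\bibitem{SS14} T.~Suk and J.~Shin. Scheduling using interactive optimization oracles for constrained queueing networks. arXiv:1407.3694, 2014.

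\bibitem{TE92} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automat. Control} 37:1936--1948, 1992.

\end{thebibliography}

\end{document}
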